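\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}

\newcommand{\Cn}{{\bf C}^n}
\newcommand{\Cstar}{{\bf C}^{*n}}
\newcommand{\Rn}{{\bf R}^n}
\newcommand{\Rnp}{{\bf R}_+^n}
\newcommand{\PP}{{\bf P}}
\newcommand{\LL}{{\cal L}}
\newcommand{\DD}{{\cal D}}
\newcommand{\Tm}{{\cal T}_m}
\newcommand{\one}{{\bf 1}}
\newcommand{\Log}{\operatorname{Log}}
\newcommand{\Vol}{\operatorname{Vol}}
\newcommand{\conv}{\operatorname{conv}}
\newcommand{\ini}{\operatorname{in}}
\newcommand{\np}[1]{\langle(dd^c #1)^n\rangle}
\newcommand{\Proof}{{\it Proof.}\ }
\newcommand{\qed}{\hfill$\Box$\medskip}

\newtheorem{theo}{Theorem}
\newtheorem{prop}{Proposition}

\begin{document}

\begin{center}
{\bf\large AN EXACT VOLUME FORMULA}\\[2mm]
{\bf\large FOR TOTAL MONGE-AMP\`ERE MASSES}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vskip0.7cm

{\small {\sc Abstract.} A convex body is attached to a plurisubharmonic
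function $u$ of logarithmic growth in $\Cn$ by means of the indicators of its
minorants. The total Monge-Amp\`ere mass of $u$, whenever it is defined, is
shown to equal $n!$ times the volume of this body. This turns Rashkovskii's
upper bound by the Newton polyhedron into an identity. The same representation
is obtained for the non-pluripolar mass of an arbitrary closed positive
$(1,1)$-current on a compact K\"ahler manifold, with no assumption on its
singularities.}

\vskip0.5cm

\section{Introduction}

Let $\LL$ be the class of plurisubharmonic (psh) functions
$u\not\equiv-\infty$ in $\Cn$ such that $u\le C_1\log^+|z|+C_2$ for some
constants $C_1,C_2$. Every $u\in\LL$ has a finite non-pluripolar mass
\cite{BT2}, \cite{BEGZ}
$$
M^{np}(u)=\int_{\Cn}\np{u},\qquad dd^c=\frac i\pi\,\partial\bar\partial .
$$
If $u$ also belongs to the domain of definition $\DD$ of the Monge-Amp\`ere
operator \cite{Ce}, \cite{Bl2}, then it has a total mass
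$$
M(u)=\int_{\Cn}(dd^cu)^n,
$$
to which its poles contribute as well. For instance, $M(\log|P|)$ counts the
zeros of a polynomial mapping $P:\Cn\to\Cn$ with discrete zero set. In this
paper both masses are computed exactly.

Our starting point is the indicator of $u$ at a point $x\in\Cn$, introduced by
Rashkovskii \cite{R1}. Its convex image
$$
\psi_{u,x}(t)=\lim_{R\to+\infty}R^{-1}\max\{u(z):\ |z_k-x_k|=e^{Rt_k},\
1\le k\le n\},\quad t\in\Rn,
$$
is the support function of a compact convex set
$\Gamma_{u,x}\subset\Rnp=[0,\infty)^n$, which for $u=\log|P|$ is the Newton
polytope of $P$ at $x$. Put $\Theta^+_{u,x}=\conv(\Gamma_{u,x}\cup\{0\})$. The
main result of \cite{R1} (Theorem 7) is the bound
\begin{equation}\label{eq:R}
M(u)\le n!\,\Vol(\Theta^+_{u,x}).
\end{equation}
It is proved there for functions that are bounded near the boundaries of an
exhausting sequence of bounded pseudoconvex domains; all such functions belong
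to $\DD$. The bound contains Kouchnirenko's estimate \cite{Ko}, and it was
extended to mixed masses in \cite{R2}. In general it is strict, since the
indicator does not detect cancellations between monomials.

In the algebraic case, exact formulas are provided by Newton-Okounkov bodies
\cite{Ok}, \cite{KK}, \cite{LM}. Following a proposal of Deng \cite{Deng},
Darvas, Reboulet, Witt Nystr\"om, Xia and Zhang \cite{DRWXZ} proved the
corresponding volume identity for big classes on compact K\"ahler manifolds.
Closest to our problem are Xia's partial Okounkov bodies of singular metrics
\cite{X1}, \cite{X2}. They are determined by the multiplier ideals of the
multiples of the potential, and their volume gives the mass of a certain
envelope of the potential \cite{DX}. A positive non-pluripolar mass is
recovered in this way only for the so-called ${\cal I}$-good singularities;
for the other ones, one gets a strict upper bound. No construction based on
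multiplier ideals can do better. Indeed, there are continuous functions in
${\bf C}^2$ that have the same multiplier ideals on $\PP^2$ as $\log^+|z|$ and
any prescribed mass in $(0,1)$ (see the example in Section~\ref{sec:total}).

We show that the missing information is carried by the indicators of the
minorants of $u$. Fix a basis $\ell_1,\ldots,\ell_n$ of linear forms on $\Rn$
and write $a\prec b$ if the first nonzero number among
$\ell_1(b-a),\ldots,\ell_n(b-a)$ is positive. Any such relation will be called
an {\it order}. The least point of $\Gamma_{v,x}$ will be called the {\it
initial exponent} of $v\in\LL$ at $x$ and denoted by $\ini_x(v)$. We set
\begin{eqnarray*}
\Delta^{np}_{u,x}&=&\overline{\{\ini_x(v):\ v\in\LL,\ v\le u\ \mbox{in }\Cn\}},\\
\Delta_{u,x}&=&\overline{\{\ini_x(v):\ v\in\LL,\ v\le u\
\mbox{outside a compact set}\}}.
\end{eqnarray*}
These are convex subsets of $\Theta^+_{u,x}$. Our main result
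(Theorems~\ref{theo:np} and \ref{theo:main}) is that, for every point $x$ and
every order,
\begin{eqnarray}
M^{np}(u)&=&n!\,\Vol(\Delta^{np}_{u,x})\qquad\forall u\in\LL,\label{eq:np}\\
M(u)&=&n!\,\Vol(\Delta_{u,x})\qquad\forall u\in\LL\cap\DD.\label{eq:main}
\end{eqnarray}
So the defect in (\ref{eq:R}) is precisely
$n!\,\Vol(\Theta^+_{u,x}\setminus\Delta_{u,x})$. For $u$ bounded from below and
$\Vol(\Theta^+_{u,x})>0$, the defect vanishes if and only if the logarithmic
rescalings of $u$ converge to the indicator in capacity
(Theorem~\ref{theo:equal}).

The proof is not tied to $\Cn$. For every $\theta$-psh function $\varphi$ on a
compact K\"ahler manifold $X$, the initial exponents of its $\theta$-psh
minorants at one point generate a convex set $\Delta(\varphi)$ with
\begin{equation}\label{eq:kahler}
\int_X\langle(\theta+dd^c\varphi)^n\rangle=n!\,\Vol(\Delta(\varphi))
\end{equation}
(Theorem~\ref{theo:kahler}). To our knowledge, such a formula was previously
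available only for ${\cal I}$-good singularities.

The idea of collecting valuation vectors into a convex body is taken from the
papers cited above, but we use neither holomorphic sections, nor approximation
by analytic singularities, nor induction on the dimension. The lower bound for
the mass comes from a toric degeneration, in the spirit of the moment bodies of
\cite{DRWXZ}. For the upper bound, we cut small caps off the Newton polyhedra
of the minorants and show that each cut costs at most $n!$ times the volume of
the cap. This step is modelled on the inequality for the masses of rooftop
envelopes due to Darvas, Di Nezza and Lu \cite{DDL2}.

\section{Initial exponents of indicators}\label{sec:ini}

We denote by $e_1,\ldots,e_n$ the standard basis of $\Rn$, by $D$ the unit
polydisk, and by $\Cstar$ the set $\{z_1\cdots z_n\ne0\}$, on which
$\Log z=(\log|z_1|,\ldots,\log|z_n|)$. Inequalities like $w>0$ or $t<0$ for
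vectors are understood coordinatewise. Psh functions are assumed not to be
identically $-\infty$.

Let $u$ be psh near $\overline D$ and let $g(u,t)$, $t<0$, be its maximum on
the torus $\{\Log z=t\}$. This is a convex increasing function of $t$, and
$$
\psi_u(t)=\lim_{R\to+\infty}R^{-1}g(u,Rt),\quad t<0,
$$
is the convex image of the local indicator of $u$ at $0$ \cite{Ki}, \cite{LR}.
It is finite, convex and positively homogeneous. Convexity in $R$ gives
\begin{equation}\label{eq:maj}
u(z)\le\psi_u(\Log z)+\max_{\overline D}u,\quad z\in D\cap\Cstar .
\end{equation}
The same limit is obtained with mean values in place of maxima, so $\psi_u$ is
additive in $u$. The {\it Newton polyhedron}
$$
N(u)=\{a\in\Rn:\ \langle a,t\rangle\le\psi_u(t)\ \ \forall t<0\}
$$
is the unique closed convex set $N=N+\Rnp\subset\Rnp$ whose support function
equals $\psi_u$ for $t<0$. It depends only on the germ of $u$ at $0$ and is not
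affected by dilations of the coordinates. We have $N(u+v)=N(u)+N(v)$,
$N(cu)=cN(u)$ for $c>0$, and $N(v)\subset N(u)$ if $v\le u+O(1)$ near $0$.
For almost every $w>0$ the function $\psi_u$ is differentiable at $-w$, and
then $\nabla\psi_u(-w)$ is the only point of $N(u)$ where
$\langle\cdot,w\rangle$ attains its minimum.

An order will be called {\it positive} if $e_k\succ0$ for all $k$. A nonempty
compact convex set has a least point for any order: one minimizes $\ell_1$,
then $\ell_2$, and so on. The unbounded set $N(u)$ may have none. If it has a
least point, we denote the point by $\ini(u)$. Clearly,
$\ini(cu+c'v)=c\ini(u)+c'\ini(v)$ for $c,c'>0$ whenever the right-hand side
exists.

Least points can be cut off by arbitrarily small caps.

\begin{prop}\label{prop:cap}
Let the order be positive, let $K_1,\ldots,K_p$ be closed convex sets with
least points $b_1,\ldots,b_p$, and let $\epsilon>0$. Then there is a nonempty
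open set of vectors $w>0$, for each of which one can find $\eta>0$ with
$$
\{a\in K_j:\ \langle a-b_j,w\rangle<\eta\}\subset\{a:\ |a-b_j|<\epsilon\},
\quad 1\le j\le p .
$$
In particular, every minimizer of $\langle\cdot,w\rangle$ on $K_j$ is within
$\epsilon$ of $b_j$.
\end{prop}

\Proof Let $Q$ consist of $e_1,\ldots,e_n$ and of all vectors $a-b_j$ with
$a\in K_j$, $|a-b_j|=\epsilon$. It is a compact subset of the convex set
$\{q\succ0\}$, so its convex hull is compact and does not contain $0$.
Therefore the open set of all $w$ with
$\eta:=\min_Q\langle q,w\rangle>0$ is nonempty, and it consists of vectors
$w>0$. If $a\in K_j$ and $|a-b_j|\ge\epsilon$, then $a-b_j=\lambda q$ with
$q\in Q$ and $\lambda\ge1$, by convexity of $K_j$. Hence
$\langle a-b_j,w\rangle\ge\eta$. \qed

Convergence in capacity will always mean convergence in the Bedford-Taylor
capacity on compact subsets. We recall the Chern-Levine-Nirenberg inequality
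(\cite{De}, Ch.~III, \S3): if $K$ is a compact subset of an open set $\Omega$,
then
\begin{equation}\label{eq:CLN}
\int_K|U|\,(dd^cf)^n\le C_{K,\Omega}\,\|U\|_{L^1(\Omega)}
\end{equation}
for all psh functions $U$ and $f$ on $\Omega$ with $0\le f\le1$.

The next statement says that, far out in a direction of differentiability of
$\psi_u$, the function $u$ looks like the logarithm of a monomial. We write
$e^{-Rw}z=(e^{-Rw_1}z_1,\ldots,e^{-Rw_n}z_n)$.

\begin{prop}\label{prop:tangent}
Let $\psi_u$ be differentiable at $-w<0$ and $a=\nabla\psi_u(-w)$. Then, as
$R\to+\infty$, the functions
$$
U_R(z)=u(e^{-Rw}z)-g(u,-Rw)-\langle a,\Log z\rangle
$$
are eventually bounded above, uniformly in $R$, on each compact subset of
$\Cstar$, and they tend to $0$ in capacity on $\Cstar$.
\end{prop}

\Proof The function $G_R(s)=g(u,-Rw+s)-g(u,-Rw)$ is convex on $\{s<Rw\}$ and
vanishes at $0$. For fixed $s\in\Rn$, small $\epsilon>0$ and $R\ge1/\epsilon$,
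$$
G_R(s)\le\frac{G_R(\epsilon Rs)}{\epsilon R}\ \longrightarrow\
\frac{\psi_u(-w+\epsilon s)-\psi_u(-w)}{\epsilon}\quad(R\to+\infty).
$$
Letting $\epsilon\to0$, we get $\limsup G_R(s)\le\langle a,s\rangle$. Since
$G_R(s)\ge-G_R(-s)$, it follows that $G_R(s)\to\langle a,s\rangle$, and by
convexity the convergence is locally uniform.

The maximum of $U_R$ on $\{\Log z=s\}$ is $G_R(s)-\langle a,s\rangle$. Thus the
psh functions $U_R$ are locally uniformly bounded above, and their maximum on
the unit torus is $0$. So every sequence $R\to+\infty$ has a subsequence along
which $U_R$ converges in $L^1_{loc}(\Cstar)$ to a psh function $U\le0$. This
function extends to $\Cn$ and hence is constant. By Hartogs' lemma applied to
the unit torus, the constant is $0$. Therefore $U_R\to0$ in
$L^1_{loc}(\Cstar)$, and (\ref{eq:CLN}) gives convergence in capacity. \qed

\section{Non-pluripolar measures}\label{sec:np}

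Let $X$ be a connected compact K\"ahler manifold of dimension $n$, let $\theta$
be a smooth closed real $(1,1)$-form on it, and let $PSH(X,\theta)$ be the set
of $\theta$-psh functions. Every closed positive $(1,1)$-current on $X$ has the
form $\theta+dd^c\varphi$ for some $\theta$ and $\varphi\in PSH(X,\theta)$. We
denote by $\theta_\varphi^n$ its non-pluripolar Monge-Amp\`ere measure, and put
$m(\varphi)=\int_X\theta_\varphi^n$. Recall that for a local psh potential $u$,
the measure $\np{u}$ is carried by $\{u>-\infty\}$, does not charge pluripolar
sets, and coincides with $(dd^c\max(u,-k))^n$ on $\{u>-k\}$.

The following known facts will be used.

\begin{enumerate}
\item[(A)] If locally uniformly bounded psh functions converge in capacity (for
example, decrease) to a psh function, then their Monge-Amp\`ere measures
converge weakly \cite{BT1}, \cite{Xing}.

\item[(B)] If $u\le u'$ are psh, then $\one_{\{u=u'\}}\np{u}\le\np{u'}$. This is
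Demailly's inequality
$(dd^c\max(f,f'))^n\ge\one_{\{f\ge f'\}}(dd^cf)^n$ for locally bounded psh
functions (see \cite{GZ}, Ch.~3), applied to $f=\max(u,-k)$ and
$f'=\max(u',-k)$.

\item[(C)] If $v,\varphi\in PSH(X,\theta)$ and $v\le\varphi+O(1)$, then
$m(v)\le m(\varphi)$ \cite{WN}.

\item[(D)] Let the class of $\theta$ be big, which is the case as soon as
$m(\varphi)>0$ for some $\varphi$ \cite{BEGZ}. Let $f$ be a quasi-continuous
function, bounded above and having a $\theta$-psh minorant, and let $v$ be the
regularized supremum of all such minorants. Then $\theta_v^n(\{v<f\})=0$
(\cite{DDL3}, Theorem 2.7).

\item[(E)] If $h$ is convex on an open convex set $G\subset\Rn$ and $F\subset G$
is a Borel set, then the measure of $\Log^{-1}(F)$ with respect to
$(dd^c(h\circ\Log))^n$ equals $n!\,\Vol(\partial h(F))$, where $\partial h$ is
the subdifferential (see \cite{R1}, proof of Theorem 6).
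\end{enumerate}

We fix a point $x\in X$ and a chart $z$ centered at $x$. After a dilation, the
chart contains a neighborhood of $\overline D$ on which $\theta=dd^c\rho$ with
$\rho$ smooth. For $v\in PSH(X,\theta)$, we denote by $\psi_v$, $N(v)$ and
$\ini(v)$ the corresponding objects for the psh function $\rho+v$. They do not
depend on $\rho$ or $\theta$, so they make sense for any quasi-psh function
$v$.

We begin with a lower bound for the mass.

\begin{prop}\label{prop:lower}
Let $\varphi,v_1,\ldots,v_p\in PSH(X,\theta)$ and $v_j\le\varphi+O(1)$. Suppose
that all the functions $\psi_{v_j}$ are differentiable at a point $-w<0$, with
gradients $a_j$. Then
$$
n!\,\Vol(\conv\{a_1,\ldots,a_p\})\le m(\varphi).
$$
\end{prop}

\Proof The function $V_R=\max_j\,[v_j-g(\rho+v_j,-Rw)]$ is $\theta$-psh, and
$m(V_R)\le m(\varphi)$ by (C). Put $W_R(z)=(\rho+V_R)(e^{-Rw}z)$ and
$\Omega=\{1/2<|z_k|<2,\ 1\le k\le n\}$. For large $R$ we then have
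\begin{equation}\label{eq:l1}
\int_\Omega\np{W_R}\le m(\varphi).
\end{equation}
By Proposition~\ref{prop:tangent}, the functions $W_R$ are locally uniformly
bounded above and converge in capacity on $\Cstar$ to
$W=\max_j\langle a_j,\Log z\rangle$.

Choose $A$ such that $W\ge1-A$ near $\overline\Omega$. The functions
$\tilde W_R=\max(W_R,-A)$ are uniformly bounded near $\overline\Omega$ and
converge there to $W$ in capacity, so by (A) and (E),
$$
\liminf_{R\to+\infty}\int_\Omega(dd^c\tilde W_R)^n\ge\int_\Omega(dd^cW)^n
=n!\,\Vol(\conv\{a_1,\ldots,a_p\}).
$$
On $\{W_R>-A\}$ the measure $(dd^c\tilde W_R)^n$ coincides with $\np{W_R}$. Its
mass on $\Omega\cap\{W_R\le-A\}$ is at most a fixed multiple of the capacity of
$\overline\Omega\cap\{|W_R-W|\ge1\}$, which tends to $0$. It remains to apply
(\ref{eq:l1}). \qed

We will say that a positive order is {\it admissible} for the chart if there
are $n$ quasi-psh functions on $X$ whose initial exponents exist and are
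linearly independent. Some condition of this kind is unavoidable: admissibility
follows from (\ref{eq:kahler}) with $\theta$ a K\"ahler form and $\varphi=0$.
It holds in each of the following cases, where the $k$-th function has initial
exponent $e_k$.

\begin{enumerate}
\item[(i)] The manifold and the chart are arbitrary, and all the coefficients
of $\ell_1$ are positive. Take $\frac12\chi\log(|z_k|^2+|z|^{2p})$, where $p$
is large and $\chi$ is a cut-off function equal to $1$ near $x$.

\item[(ii)] The sets $\{z_1=\ldots=z_k=0\}$ are the germs at $x$ of compact
submanifolds of $X$, and $\ell_k(a)=a_k$. This is the classical case of a flag.
Take quasi-psh functions equal to $\log(|z_1|+\ldots+|z_k|)+O(1)$ near $x$
(\cite{DP}, Lemma 2.1).

\item[(iii)] $X=(\PP^1)^n$, the chart is the product of affine coordinates, and
the order is any positive one. Take $\log|z_k|-\frac12\log(1+|z_k|^2)$.
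\end{enumerate}

\begin{prop}\label{prop:exist}
If the order is admissible, then $\ini(v)$ exists for every
$v\in PSH(X,\theta)$, and these points form a bounded set.
\end{prop}

\Proof Let $\gamma_1,\ldots,\gamma_n$ be quasi-psh functions with linearly
independent initial exponents $b_1,\ldots,b_n$, and let $\gamma_0=0$, $b_0=0$.
Take a K\"ahler form $\omega\ge\theta$ such that all $\gamma_j$ are
$\omega$-psh. There are $\epsilon\in(0,1)$ and a ball $B\subset\Rn$ such that
$B\subset\conv\{a_0,\ldots,a_n\}$ whenever $|a_j-b_j|<\epsilon$ for all $j$.
Choose $C$ so that
$$
n!\,\Vol(\conv(B\cup\{a\}))\le\int_X\omega^n\quad\Longrightarrow\quad|a|\le C.
$$

Given $v\in PSH(X,\theta)$, take $r>C+1$ so large that
$K=N(v)\cap\{|a|\le r\}$ is nonempty, and let $b$ be the least point of $K$.
Apply Proposition~\ref{prop:cap} to $K,N(\gamma_0),\ldots,N(\gamma_n)$. In the
resulting open set, choose $w$ such that $\psi_v$ and all $\psi_{\gamma_j}$ are
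differentiable at $-w$, with gradients $a$ and $a_j$, respectively. Then
$|a_j-b_j|<\epsilon$. Proposition~\ref{prop:lower}, applied with the form
$\omega$ and $\varphi=0$, gives $|a|\le C$. So $a$ belongs to $K$ and minimizes
$\langle\cdot,w\rangle$ there, whence $|b|<C+\epsilon<r$. If $N(v)$ contained a
point $b'\prec b$, then the points of the segment $(b,b']$ close to $b$ would
belong to $K$ and precede $b$. Therefore $b=\ini(v)$, and $|b|<C+1$. \qed

We turn to the upper bound. Fix $\varphi\in PSH(X,\theta)$. For a $\theta$-psh
function $v\le\varphi$, we measure the part of its mass that lies on the
contact set:
$$
\kappa(v)=\theta_v^n(\{v=\varphi\}).
$$
Thus $\kappa(\varphi)=m(\varphi)$. This quantity behaves well under decreasing
limits.

\begin{prop}\label{prop:limit}
Let $v_j\le\varphi$ be a decreasing sequence in $PSH(X,\theta)$ with
$\inf_j\kappa(v_j)>0$. Then $v=\lim v_j$ belongs to $PSH(X,\theta)$, and
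$\kappa(v)\ge\inf_j\kappa(v_j)$.
\end{prop}

\Proof On the set $\{v_{j+1}=\varphi\}$ we have $v_{j+1}=v_j=\varphi$. So, by
(B), the measures $\mu_j=\one_{\{v_j=\varphi\}}\theta_{v_j}^n$ decrease. Their
limit $\mu$ has mass $\inf_j\kappa(v_j)>0$ and is carried by
$\{v=\varphi>-\infty\}$. In particular, $v\not\equiv-\infty$.

It remains to show that $\theta_v^n\ge\mu$. Let $u_j\downarrow u$ be local psh
potentials for $v_j\downarrow v$. For any $k$,
$$
(dd^c\max(u_j,-k))^n\ge\one_{\{u_j>-k\}}\np{u_j}\ge\one_{\{u>-k\}}\,\mu .
$$
By (A), $(dd^c\max(u,-k))^n\ge\one_{\{u>-k\}}\,\mu$. We restrict this
inequality to $\{u>-k\}$ and let $k\to\infty$. \qed

The following estimate is the main step of the proof.

\begin{prop}\label{prop:cut}
Let $v\in PSH(X,\theta)$, $v\le\varphi$, $w>0$, $\tau>0$, and
$$
S=\{a\in N(v):\ \langle a,w\rangle<\tau\}.
$$
If $\kappa(v)>n!\,\Vol(S)$, then there exists $v'\in PSH(X,\theta)$ such that
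$$
v'\le v,\qquad N(v')\subset N(v)\setminus S,\qquad
\kappa(v')\ge\kappa(v)-n!\,\Vol(S).
$$
\end{prop}

\Proof Write $u=\rho+v$ and $\psi=\psi_v$. Let $\psi'(t)$, $t<0$, be the
support function of the closed convex set $N'=N(v)\setminus S$. If $a\in N(v)$,
then $a+\tau w_k^{-1}e_k\in N'$ for every $k$. Therefore
\begin{equation}\label{eq:c1}
\psi(t)+\tau\max_k\,(t_k/w_k)\le\psi'(t)\le\psi(t)\le0 .
\end{equation}
For $j=1,2,\ldots$, we set
$$
h_j=\max(\psi',\psi-j),\qquad H_j=h_j\circ\Log+A,\qquad
A=\max_{\overline D}u+\tau/\min_kw_k .
$$
The functions $H_j$ extend to psh functions on $D$. By (\ref{eq:maj}) and
(\ref{eq:c1}),
\begin{equation}\label{eq:c2}
H_j\ge u-j\ \ \mbox{on } D,\qquad H_j\ge u\ \ \mbox{on }
D\setminus e^{-1}\overline D .
\end{equation}

Let us estimate the mass of $H_j$. Suppose $a\in\partial h_j(t^0)$ for some
$t^0<0$, that is,
$$
h_j(t)\ge h_j(t^0)+\langle a,t-t^0\rangle\quad\forall t<0 .
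$$
Replacing $t$ with $Rt$, $R\to+\infty$, and using $h_j\le\psi$, we get
$a\in N(v)$. Letting $t\to0$ and using $h_j\le0$, we get
$\langle a,t^0\rangle\ge h_j(t^0)\ge\psi'(t^0)$, so $a$ is not an interior
point of $N'$. Hence $a\in S\cup\partial N'$, and (E) gives
\begin{equation}\label{eq:c3}
\int_D\np{H_j}\le n!\,\Vol(S).
\end{equation}

Define $f_j=\min(v,H_j-\rho)$ on $D$ and $f_j=v$ on $X\setminus D$. By
(\ref{eq:c2}), $f_j=v$ outside $e^{-1}\overline D$. So $f_j$ is upper
semicontinuous and quasi-continuous, and $v-j\le f_j\le v$. Let $v_j$ be the
largest $\theta$-psh minorant of $f_j$. The sequence $v_j$ decreases and
$v-j\le v_j\le v$, so $m(v_j)=m(v)$ by (C).

According to (D), the measure $\theta_{v_j}^n$ is carried by the union of the
sets $\{v_j=v\}$ and $D\cap\{\rho+v_j=H_j\}$. Applying (B) to each of them and
using (\ref{eq:c3}), we obtain
$$
\theta_{v_j}^n(\{v_j<\varphi\})\le\theta_v^n(\{v<\varphi\})+n!\,\Vol(S).
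$$
Since $m(v_j)=m(v)$, this means that
$\kappa(v_j)\ge\kappa(v)-n!\,\Vol(S)>0$.

By Proposition~\ref{prop:limit}, $v'=\lim v_j$ belongs to $PSH(X,\theta)$ and
satisfies the same inequality. As $v'\le v$, we have $N(v')\subset N(v)$.
Finally, $\rho+v'\le\psi'\circ\Log+A$ on $D\cap\Cstar$, so
$\psi_{v'}(-w)\le\psi'(-w)\le-\tau$. Thus $N(v')$ does not meet $S$. \qed

\begin{theo}\label{theo:kahler}
Let the order be admissible. For any $\varphi\in PSH(X,\theta)$, the set
$$
\Delta(\varphi)=\overline{\{\ini(v):\ v\in PSH(X,\theta),\ v\le\varphi\}}
$$
is compact and convex, and
$$
\int_X\theta_\varphi^n=n!\,\Vol(\Delta(\varphi)).
$$
\end{theo}

\Proof Compactness follows from Proposition~\ref{prop:exist}, and convexity
from the additivity of initial exponents.

Let $v_1,\ldots,v_p$ be $\theta$-psh minorants of $\varphi$ and let
$\epsilon>0$. By Proposition~\ref{prop:cap}, there is $w>0$ such that all
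$\psi_{v_j}$ are differentiable at $-w$ and
$|\nabla\psi_{v_j}(-w)-\ini(v_j)|<\epsilon$. Applying
Proposition~\ref{prop:lower} and letting $\epsilon\to0$, we get
$$
n!\,\Vol(\conv\{\ini(v_1),\ldots,\ini(v_p)\})\le m(\varphi).
$$
Such polytopes approximate $\Delta(\varphi)$ from inside, so
$n!\,\Vol(\Delta(\varphi))\le m(\varphi)$.

Suppose this inequality is strict. Then there is an open set
$G\supset\Delta(\varphi)$ with $\delta:=m(\varphi)-n!\,\Vol(G)>0$. Put
$$
F(v)=n!\,\Vol(G\cap N(v)),
$$
so that $F(v')\le F(v)$ if $v'\le v$, and consider the family
$$
{\cal A}=\{v\in PSH(X,\theta):\ v\le\varphi,\ \kappa(v)\ge\delta+F(v)\}.
$$
It contains $\varphi$. Arguing as in the ordering principle of Br\'ezis and
Browder \cite{BB}, we start with $v_0=\varphi$ and choose
$v_j\in{\cal A}$, $v_j\le v_{j-1}$, such that
$$
F(v_j)\le\inf\{F(v):\ v\in{\cal A},\ v\le v_{j-1}\}+1/j .
$$
By Proposition~\ref{prop:limit}, $v_*=\lim v_j$ belongs to $PSH(X,\theta)$ and
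$$
\kappa(v_*)\ge\delta+\inf_jF(v_j)\ge\delta+F(v_*).
$$
So $v_*\in{\cal A}$. If $v\in{\cal A}$ and $v\le v_*$, then
$F(v)\ge F(v_j)-1/j\ge F(v_*)-1/j$ for all $j$. Therefore
\begin{equation}\label{eq:min}
F(v)=F(v_*)\quad\mbox{for all } v\in{\cal A} \mbox{ with } v\le v_* .
\end{equation}

The point $b=\ini(v_*)$ lies in $\Delta(\varphi)\subset G$. By
Proposition~\ref{prop:cap}, there are $w>0$ and $\eta>0$ such that the cap
$$
S=\{a\in N(v_*):\ \langle a,w\rangle<\langle b,w\rangle+\eta\}
$$
is contained in $G$. Its volume is positive because $b+\Rnp\subset N(v_*)$.
Moreover, $\kappa(v_*)>F(v_*)\ge n!\,\Vol(S)$. So Proposition~\ref{prop:cut}
gives a function $v'\le v_*$ with
$$
F(v')\le F(v_*)-n!\,\Vol(S),\qquad
\kappa(v')\ge\kappa(v_*)-n!\,\Vol(S)\ge\delta+F(v').
$$
Thus $v'\in{\cal A}$ and $F(v')<F(v_*)$, which contradicts (\ref{eq:min}).
\qed

{\it Remark.} For $\varphi_j\in PSH(X,\theta_j)$, we have
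$\Delta(\varphi_1)+\Delta(\varphi_2)\subset\Delta(\varphi_1+\varphi_2)$. The
Brunn-Minkowski inequality then yields
$m(\varphi_1+\varphi_2)^{1/n}\ge m(\varphi_1)^{1/n}+m(\varphi_2)^{1/n}$, which
was first obtained in \cite{DDL1} by solving Monge-Amp\`ere equations.

\section{Total masses}\label{sec:total}

We now return to $\Cn$, where no restriction on the order is needed.

\begin{theo}\label{theo:np}
For any $u\in\LL$, any $x\in\Cn$ and any order, the set $\Delta^{np}_{u,x}$ is
convex and
$$
M^{np}(u)=n!\,\Vol(\Delta^{np}_{u,x}).
$$
\end{theo}

\Proof We may assume $x=0$. Choose $\sigma>0$ such that
$$
u\le\rho_\sigma+O(1),\qquad
\rho_\sigma(z)=\frac\sigma2\sum_k\log(1+|z_k|^2).
$$
The form $dd^c\rho_\sigma$ extends to a K\"ahler form $\theta$ on
$X=(\PP^1)^n$. The map $v\mapsto v-\rho_\sigma$ identifies the psh minorants of
$u$ with the $\theta$-psh minorants of $\varphi=u-\rho_\sigma$, and
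$m(\varphi)=M^{np}(u)$.

Let $J=\{k:\ e_k\prec0\}$, and let $T$ be the linear map of $\Rn$ that changes
the signs of the coordinates with indices in $J$. We use the chart
$\zeta_k=1/z_k$ for $k\in J$, $\zeta_k=z_k$ for $k\notin J$, together with the
order given by the forms $\ell_k\circ T$. This order is positive, and hence
admissible by (iii). Near $\zeta=0$,
$$
v-\rho_\sigma=v+\sigma\sum_{k\in J}\log|\zeta_k|+O(1),
$$
so $\psi_{v-\rho_\sigma}(t)=\psi_{v,0}(Tt)+\sigma\sum_{k\in J}t_k$ for $t<0$.
In terms of the isometry $\Lambda(a)=Ta+\sigma\sum_{k\in J}e_k$, this reads
$$
N(v-\rho_\sigma)=\Lambda(\Gamma_{v,0})+\Rnp .
$$
Since $\Lambda$ takes the original order to the new one, which is positive, we
get $\ini(v-\rho_\sigma)=\Lambda(\ini_0(v))$. Therefore
$\Delta(\varphi)=\Lambda(\Delta^{np}_{u,0})$, and Theorem~\ref{theo:kahler}
applies. \qed

To take the poles into account, we need four properties of the class $\DD$. On
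a ball, its negative elements form Cegrell's class ${\cal E}$ \cite{Bl2}.

\begin{enumerate}
\item[(F)] If $u\in\DD$, $v$ is psh and $v\ge u$, then $v\in\DD$ (\cite{Bl2},
Theorem 1.2).
\item[(G)] If $v\in\DD$ is maximal on an open set, then $(dd^cv)^n=0$ there
\cite{Bl1}.
\item[(H)] If $v\in\DD$, then $(dd^cv)^n=\np{v}$ on $\{v>-\infty\}$
(\cite{KH}, Theorem 4.1).
\item[(I)] If $u,v\in\DD$ and $u\le v$, then
$\int_E(dd^cv)^n\le\int_E(dd^cu)^n$ for every pluripolar Borel set $E$
(\cite{ACCH}, Lemma 4.1).
\end{enumerate}

\begin{theo}\label{theo:main}
For any $u\in\LL\cap\DD$, any $x\in\Cn$ and any order, $\Delta_{u,x}$ is a
compact convex subset of $\Theta^+_{u,x}$, and
$$
M(u)=n!\,\Vol(\Delta_{u,x}).
$$
\end{theo}

\Proof If $v\le u$ outside a compact set, then $v\le u^++O(1)$ in $\Cn$. So
$\psi_{v,x}\le\psi_{u,x}^+$ and $\Gamma_{v,x}\subset\Theta^+_{u,x}$, which
proves the inclusion. Note also that
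$M(u)\le\liminf_jM(\max(u,-j))=M(u^+)<\infty$, by (C).

Let $B_R$ be the open ball of radius $R$ centered at $0$, and let $u_R$ be the
regularized supremum of all psh functions in $\Cn$ that do not exceed $u$
outside $\overline B_R$. By the maximum principle, this family is locally
uniformly bounded above. We have $u_R\ge u$, $u_R=u$ outside $\overline B_R$,
and $u_R$ is maximal in $B_R$. By (F), $u_R\in\LL\cap\DD$. The standard
regularizations of $u_R$ and $u$ coincide outside a compact set, so Stokes'
theorem gives $M(u_R)=M(u)$. Using (H), (G) and (I), we get
$$
0\le M(u)-M^{np}(u_R)=\int_{\{u_R=-\infty\}\setminus B_R}(dd^cu_R)^n
\le\int_{\Cn\setminus B_R}(dd^cu)^n .
$$
The right-hand side tends to $0$ as $R\to\infty$. By Theorem~\ref{theo:np},
$$
M(u)=\lim_{R\to\infty}n!\,\Vol(\Delta^{np}_{u_R,x}).
$$
A psh function $v$ satisfies $v\le u$ outside a compact set if and only if
$v\le u_R$ for some $R$. So $\Delta_{u,x}$ is the closure of the union of the
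increasing family of convex sets $\Delta^{np}_{u_R,x}$. Hence it is convex, and
its volume is the limit of their volumes. \qed

Next we describe the case of equality in (\ref{eq:R}). Denote by
$\Psi_{u,x}$ the indicator itself, that is, the psh extension of
$\psi_{u,x}\circ\Log$ to $\Cn$, and put
$$
(\Tm u)(z)=m^{-1}u(x_1+z_1^m,\ldots,x_n+z_n^m).
$$
By Theorems 1 and 2 of \cite{R1}, $u(x+z)\le\Psi_{u,x}(z)+O(1)$ and
$\Tm u\to\Psi_{u,x}$ in $L^1_{loc}(\Cn)$ as $m\to\infty$, for any $u\in\LL$.

\begin{theo}\label{theo:equal}
Let $u\in\LL\cap\DD$ and $\Vol(\Theta^+_{u,x})>0$. The following are
equivalent:
\begin{enumerate}
\item[(a)] $M(u)=n!\,\Vol(\Theta^+_{u,x})$;
\item[(b)] $\Delta_{u,x}=\Theta^+_{u,x}$ for some order, and then for every
order.
\end{enumerate}
If $u$ is bounded from below, they are also equivalent to
\begin{enumerate}
\item[(c)] $\Tm u\to\Psi_{u,x}$ in capacity.
\end{enumerate}
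\end{theo}

\Proof A proper closed subset of a convex body with nonempty interior has
smaller volume, so (a) and (b) are equivalent by Theorem~\ref{theo:main}.

Let $u$ be bounded from below. We may assume that $x=0$ and
$u\le\Psi:=\Psi_{u,0}$. Here $\Psi\ge0$, so $M(\Psi)=n!\,\Vol(\Theta^+_{u,0})$
by (E). The functions $\Tm u$ are locally uniformly bounded, and
$M(\Tm u)=M(u)$ because $z\mapsto(z_1^m,\ldots,z_n^m)$ has degree $m^n$. If (c)
holds, then $M(\Psi)\le M(u)$ by (A), and (a) follows from
Theorem~\ref{theo:main}.

Assume (a). Choose $\sigma$ with $\Psi\le\rho_\sigma+O(1)$, and let $\theta$ be
as in the proof of Theorem~\ref{theo:np}. We use Lemma 4.3 of \cite{DDL2}: if
$\varphi\le\varphi'$ are $\theta$-psh, $b>1$ and
$b^nm(\varphi)>(b^n-1)m(\varphi')$, then there is a $\theta$-psh function
$\gamma$ with $\gamma+(b-1)\varphi'\le b\varphi$. The functions $u-\rho_\sigma$
and $\Psi-\rho_\sigma$ have the same positive mass. So for every $b>1$ there is
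a psh function $h\le\rho_\sigma+O(1)$ with $h+(b-1)\Psi\le bu$. Since
$\Tm\Psi=\Psi$, we get
$$
0\le\Psi-\Tm u\le b^{-1}(\Psi-\Tm h).
$$
Furthermore, $\Tm h\to\Psi_{h,0}$ in $L^1_{loc}$, and
$|\Psi_{h,0}|\le\sigma\sum_k|\log|z_k||$ because
$\Gamma_{h,0}\subset[0,\sigma]^n$. Let $K$ be a compact subset of a ball
$\Omega$. By (\ref{eq:CLN}),
$$
\limsup_{m\to\infty}\ \sup_f\int_K(\Psi-\Tm u)\,(dd^cf)^n\le C/b,
$$
where $f$ ranges over the psh functions on $\Omega$ with $0\le f\le1$, and $C$
does not depend on $b$. Letting $b\to\infty$, we obtain (c). \qed

{\it Example.} We adapt a known construction of singularities that are not
${\cal I}$-good (cf.\ \cite{BBJ}). Let $E\subset[1,2]$ be the Cantor set of the
points $1+\sum_{k\ge1}\epsilon_k\exp(-2^k)$, $\epsilon_k\in\{0,1\}$, and let
$\mu$ be the image on $E$ of the coin-tossing measure. It has no atoms. Two
points whose first $k$ digits agree are at distance at most $\exp(-2^k)$, so
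the logarithmic potential of $\mu$ equals $-\infty$ on $E$. In ${\bf C}^2$, put
$$
q(z)=\int\log|z_2-sz_1|\,d\mu(s),\qquad u=c\,q^++(1-c)\log^+|z|,\quad 0<c<1 .
$$
The function $q$ equals $-\infty$ on the cone $\{z_2=sz_1,\ s\in E\}$ and is
pluriharmonic outside it. Hence $q^+$ is continuous and $(dd^cq^+)^2=0$. By the
Lelong-Jensen formula, the mass of $dd^cq^+\wedge dd^c\log^+|z|$ is the
logarithmic type of $q^+$, which is $1$. Therefore
$$
M(u)=2c(1-c)+(1-c)^2=1-c^2 .
$$

We have $\Gamma_{q,0}=[e_1,e_2]$, so $\Theta^+_{u,0}$ is the standard simplex
$\Sigma$, and (\ref{eq:R}) gives only $M(u)\le1$. Since $\mu$ has no atoms, all
the Lelong numbers of $u-\frac12\log(1+|z|^2)$ on $\PP^2$ vanish. By Skoda's
theorem, the multiplier ideals of its multiples are trivial, so the partial
Okounkov bodies give the same value $1$.

Now take an order with $e_1\prec e_2$. The minorants
$$
0,\quad cq+(1-c)\log|z_1|,\quad cq+(1-c)\log|z_2|,\quad(1-c)\log|z_2|
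$$
of $u$ have initial exponents $0$, $e_1$, $ce_1+(1-c)e_2$ and $(1-c)e_2$. These
points span the trapezoid $\Sigma\cap\{a_2\le1-c\}$ of area $(1-c^2)/2$. By
Theorem~\ref{theo:main}, this trapezoid is $\Delta_{u,0}$.

\medskip
{\it Remark.} For $u\in\LL\cap\DD$, Theorems~\ref{theo:np} and \ref{theo:main}
also give the residual mass:
$$
\int_{\{u=-\infty\}}(dd^cu)^n=n!\,\Vol(\Delta_{u,x}\setminus\Delta^{np}_{u,x}).
$$
It is essential here that the minorants are global. One might expect the
residual mass of a germ $u$ with an isolated pole at $0$ to be $n!$ times the
volume of the part of $\Rnp$ not covered by the initial exponents of local
minorants. But if the Lelong number of $u$ is zero, then the local minorants
$u+\langle a,\Log z\rangle$, $a\in\Rnp$, cover all of $\Rnp$, whereas the
residual mass can be positive by a recent example of Li and Xia \cite{LX}.

\medskip
{\it Remark.} Mixed masses of $u_1,\ldots,u_n\in\LL\cap\DD$ are obtained by
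polarization. With $u_I=\sum_{j\in I}u_j$,
$$
\int_{\Cn}dd^cu_1\wedge\ldots\wedge dd^cu_n
=\sum_{\emptyset\ne I\subset\{1,\ldots,n\}}(-1)^{n-|I|}\,\Vol(\Delta_{u_I,x}).
$$
In contrast to the upper bound of \cite{R2}, this cannot be written through
mixed volumes of bodies attached to the individual functions, however the
bodies are chosen. Indeed, let $u_j=\log^+|L_j|$ for four pairwise
non-proportional linear forms $L_j$ on ${\bf C}^2$. Then $M(u_j)=0$, and the
mixed mass of $u_i$ and $u_j$ is $1$ for $i\ne j$. The bodies would have to be
translates of segments $[0,p_j]$ with $d_{ij}:=\det(p_i,p_j)=\pm1$ for
$i\ne j$. This contradicts the Pl\"ucker relation
$d_{12}d_{34}-d_{13}d_{24}+d_{14}d_{23}=0$.

{\small
\begin{thebibliography}{99}

\bibitem{ACCH} P.~\AA hag, U.~Cegrell, R.~Czy\.z, Pham Hoang Hiep, {\it
Monge-Amp\`ere measures on pluripolar sets}, J. Math. Pures Appl. {\bf 92}
(2009), 613--627.

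\bibitem{BT1} E.~Bedford, B.A.~Taylor, {\it A new capacity for
plurisubharmonic functions}, Acta Math. {\bf 149} (1982), 1--40.

\bibitem{BT2} E.~Bedford, B.A.~Taylor, {\it Fine topology, \v Silov boundary,
and $(dd^c)^n$}, J. Funct. Anal. {\bf 72} (1987), 225--251.

\bibitem{BBJ} R.~Berman, S.~Boucksom, M.~Jonsson, {\it A variational approach
to the Yau-Tian-Donaldson conjecture}, J. Amer. Math. Soc. {\bf 34} (2021),
605--652.

\bibitem{Bl1} Z.~B\l ocki, {\it On the definition of the Monge-Amp\`ere
operator in ${\bf C}^2$}, Math. Ann. {\bf 328} (2004), 415--423.

\bibitem{Bl2} Z.~B\l ocki, {\it The domain of definition of the complex
Monge-Amp\`ere operator}, Amer. J. Math. {\bf 128} (2006), 519--530.

\bibitem{BEGZ} S.~Boucksom, P.~Eyssidieux, V.~Guedj, A.~Zeriahi, {\it
Monge-Amp\`ere equations in big cohomology classes}, Acta Math. {\bf 205}
(2010), 199--262.

\bibitem{BB} H.~Br\'ezis, F.E.~Browder, {\it A general principle on ordered
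sets in nonlinear functional analysis}, Adv. Math. {\bf 21} (1976), 355--364.

\bibitem{Ce} U.~Cegrell, {\it The general definition of the complex
Monge-Amp\`ere operator}, Ann. Inst. Fourier {\bf 54} (2004), 159--179.

\bibitem{DDL1} T.~Darvas, E.~Di Nezza, C.H.~Lu, {\it Log-concavity of volume
and complex Monge-Amp\`ere equations with prescribed singularity}, Math. Ann.
{\bf 379} (2021), 95--132.

\bibitem{DDL2} T.~Darvas, E.~Di Nezza, C.H.~Lu, {\it The metric geometry of
singularity types}, J. Reine Angew. Math. {\bf 771} (2021), 137--170.

\bibitem{DDL3} T.~Darvas, E.~Di Nezza, C.H.~Lu, {\it Relative pluripotential
theory on compact K\"ahler manifolds}, arXiv:2303.11584.

\bibitem{DRWXZ} T.~Darvas, R.~Reboulet, D.~Witt Nystr\"om, M.~Xia, K.~Zhang,
{\it Transcendental Okounkov bodies}, arXiv:2309.07584.

\bibitem{DX} T.~Darvas, M.~Xia, {\it The volume of pseudoeffective line bundles
and partial equilibrium}, Geom. Topol. {\bf 28} (2024), 1957--1993.

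\bibitem{De} J.-P.~Demailly, {\it Complex Analytic and Differential Geometry},
online book, 2012.

\bibitem{DP} J.-P.~Demailly, M.~P\u aun, {\it Numerical characterization of the
K\"ahler cone of a compact K\"ahler manifold}, Ann. of Math. {\bf 159} (2004),
1247--1274.

\bibitem{Deng} Y.~Deng, {\it Transcendental Morse inequality and generalized
Okounkov bodies}, Algebr. Geom. {\bf 4} (2017), 177--202.

\bibitem{GZ} V.~Guedj, A.~Zeriahi, {\it Degenerate Complex Monge-Amp\`ere
Equations}, European Mathematical Society, 2017.

\bibitem{KK} K.~Kaveh, A.G.~Khovanskii, {\it Newton-Okounkov bodies, semigroups
of integral points, graded algebras and intersection theory}, Ann. of Math.
{\bf 176} (2012), 925--978.

\bibitem{Ki} C.O.~Kiselman, {\it Attenuating the singularities of
plurisubharmonic functions}, Ann. Polon. Math. {\bf 60} (1994), 173--197.

\bibitem{Ko} A.G.~Kouchnirenko, {\it Poly\`edres de Newton et nombres de
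Milnor}, Invent. Math. {\bf 32} (1976), 1--31.

\bibitem{LM} R.~Lazarsfeld, M.~Musta\c t\u a, {\it Convex bodies associated to
linear series}, Ann. Sci. \'Ec. Norm. Sup\'er. {\bf 42} (2009), 783--835.

\bibitem{LR} P.~Lelong, A.~Rashkovskii, {\it Local indicators for
plurisubharmonic functions}, J. Math. Pures Appl. {\bf 78} (1999), 233--247.

\bibitem{LX} L.~Li, M.~Xia, {\it A counterexample to the zero-mass conjecture},
arXiv:2607.26549.

\bibitem{KH} Nguyen Van Khue, Pham Hoang Hiep, {\it A comparison principle for
the complex Monge-Amp\`ere operator in Cegrell's classes and applications},
Trans. Amer. Math. Soc. {\bf 361} (2009), 5539--5554.

\bibitem{Ok} A.~Okounkov, {\it Brunn-Minkowski inequality for multiplicities},
Invent. Math. {\bf 125} (1996), 405--411.

\bibitem{R1} A.~Rashkovskii, {\it Indicators for plurisubharmonic functions of
logarithmic growth}, Indiana Univ. Math. J. {\bf 50} (2001), 1433--1446.
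Statements are numbered as in arXiv:math/9911240.

\bibitem{R2} A.~Rashkovskii, {\it Total masses of mixed Monge-Amp\`ere
currents}, Michigan Math. J. {\bf 51} (2003), 169--185.

\bibitem{WN} D.~Witt Nystr\"om, {\it Monotonicity of non-pluripolar
Monge-Amp\`ere masses}, Indiana Univ. Math. J. {\bf 68} (2019), 579--591.

\bibitem{X1} M.~Xia, {\it Partial Okounkov bodies and Duistermaat-Heckman
measures of non-Archimedean metrics}, Geom. Topol. {\bf 29} (2025),
1283--1344.

\bibitem{X2} M.~Xia, {\it Singularities in global pluripotential theory},
arXiv:2611.33697.

\bibitem{Xing} Y.~Xing, {\it Continuity of the complex Monge-Amp\`ere
operator}, Proc. Amer. Math. Soc. {\bf 124} (1996), 457--467.

\end{thebibliography}
}

\end{document}
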